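\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\df}{\mathsf{f}}
\newcommand{\du}{\mathsf{u}}
\newcommand{\dv}{\mathsf{v}}
\newcommand{\db}{\mathsf{b}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[An integral closed under singular integrals]{A General Integral Closed under Conjugation and Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
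\subjclass[2020]{Primary 26A39, 42A50, 42A63. Secondary 42B20, 46F10}
\keywords{Non-absolute integrals, \L ojasiewicz point values, conjugate functions, singular integrals, uniqueness of trigonometric series}

\begin{abstract}
We construct a non-absolute integral, in any number of variables, whose class of integrable functions is mapped into itself by conjugation, by the Riesz transforms, and by every pseudodifferential operator of order zero. It extends the Lebesgue integral, the Henstock-Kurzweil integral in $\R^d$, and the distributional integral of Estrada and Vindas. It is invariant under smooth changes of variables, and its nonnegative integrable functions are Lebesgue integrable.

On the circle the same integral applies to the sum of every everywhere convergent trigonometric series, and returns the coefficients by Fourier's formulas. Hence the problem of primitives, the coefficient problem, and the problem of integrating conjugate functions have a common solution. The underlying uniqueness theorem contains those of Cantor and de la Vall\'ee Poussin on convergent series, and those of Smirnov and Lukashenko on conjugate series.
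\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is an integral for functions of $d\geq1$ real variables, written
\begin{equation}
(\Psi)\int f(x)\dd x\,,
\end{equation}
which repairs three classical defects of the Lebesgue integral at the same time. The Lebesgue integral fails to integrate some derivatives, the sums of some everywhere convergent trigonometric series, and the conjugates of some of the functions that it does integrate.

The theory is local, and applies to open sets and to manifolds. On the torus $\T^d$, the $\Psi$-integral is a linear functional on a vector space of functions, and the main results are these.\smallskip

\noindent\textbf{1.} It extends the Lebesgue integral, the Henstock-Kurzweil integral in every dimension, and, when $d=1$, the distributional integral of Estrada and Vindas \cite{EV}. It integrates the point values of every distribution that has a value at each point.\smallskip

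\noindent\textbf{2.} If $f$ is $\Psi$-integrable, so is $f\psi$ for each smooth $\psi$. The functional $\psi\mapsto(\Psi)\int f\psi$ is a distribution $\df$, and $\df(x)=f(x)$ almost everywhere.\smallskip

\noindent\textbf{3.} A nonnegative $\Psi$-integrable function is Lebesgue integrable.\smallskip

\noindent\textbf{4.} Let $f$ be $\Psi$-integrable and let $T$ be a pseudodifferential operator of order zero, for instance conjugation or a Riesz transform, with transpose $T'$. Then $T\df$ has point values almost everywhere, the function $Tf$ formed by them is again $\Psi$-integrable, and for smooth $\psi$
\begin{equation}\label{riesz}
(\Psi)\int (Tf)\,\psi\dd x=(\Psi)\int f\,(T'\psi)\dd x\,.
\end{equation}

\noindent\textbf{5.} If $d=1$ and $\sum c_ne^{inx}$ converges to a finite sum $f(x)$ outside a countable set, then $f$ is $\Psi$-integrable and
\begin{equation}\label{fourier}
c_n=\frac1{2\pi}\,(\Psi)\int_{\T}f(x)e^{-inx}\dd x\,.
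\end{equation}
The same is true of Ces\`aro summable series of all orders, under a necessary local growth condition.\smallskip

The letter $\Psi$ refers to property \textbf{4}. That these properties can hold together is a uniqueness theorem, and one case of it can be stated without any new notion of integral. \emph{Let each of $S_1,S_2$ be the sum of a Fourier-Denjoy series and an everywhere convergent trigonometric series, and let $\widetilde S_2$ be the series conjugate to $S_2$. If $S_1+\widetilde S_2$ is Abel summable almost everywhere to a function $f\geq0$, then $f\in L^1$ and $S_1+\widetilde S_2$ is its Fourier series.} In particular, none of Menshov's null series has this form. Here and below the Denjoy integral is the narrow one, equivalent to the Perron and Henstock-Kurzweil integrals.

The construction is descriptive. We single out a class of distributions and prove that its members are determined by their values almost everywhere. Section \ref{S dom} contains the Calder\'on-Zygmund theory that we need, for distributions about which we have information only on a closed set. The class is defined in Section \ref{S int}. In one variable the definition bounds only symmetric means, since these are what the convergence of a trigonometric series provides. At a single point such bounds say almost nothing about $S_1+\widetilde S_2$, because they concern the even part of one term and the odd part of the other. At two points they give an approximate periodicity, which survives the action of singular integrals.

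The central result, Theorem \ref{T main}, is proved in Section \ref{S pos}. It says that a distribution of our class with nonnegative values is a locally Lebesgue integrable function. The integral is then defined in Section \ref{S def}. Property \textbf{1} is established in Section \ref{S comp} and property \textbf{5} in Section \ref{S trig}. The examples of Section \ref{S ex} show which hypotheses cannot be relaxed, and give applications to Cauchy integrals and elliptic equations.

Each of the three defects has a large literature. Derivatives are integrated by the Denjoy integral, and \L ojasiewicz point values \cite{Loj} by the integral of \cite{EV}, which is our starting point. Related integrals in several variables are the packing integrals of \cite{KM,HM}. In \cite{HM} they serve to define singular integrals of functions outside $L^1$. The coefficient problem was solved by Denjoy \cite{Den}, and in other ways in \cite{MZ,Bur,PT}; see \cite{Jam} for summable series. Conjugates of Lebesgue integrable functions were integrated by Kolmogorov \cite{Kol} and Titchmarsh \cite{Tit}, whose work led to the $A$-integral. Their methods rest on the size of level sets rather than on local cancellation.

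Such theories can contradict each other. For the wide, or Denjoy-Khinchin, integral, Sklyarenko found an everywhere convergent series with integrable sum that is not the Fourier series of that sum (see \cite{Bul}), and Lukashenko \cite{Luk1} found an integrable function whose conjugate equals $1$ almost everywhere. The closest positive result is also due to Lukashenko \cite{Luk2}: if $f$ and its conjugate are both Denjoy integrable, then their Fourier-Denjoy series are conjugate. For the Lebesgue integral this is Smirnov's theorem. We know of no earlier integral that contains the Denjoy integral and is closed under conjugation, even without property \textbf{5}.

Several ideas in the proofs are borrowed. Section \ref{S dom} localizes the decomposition of a distribution used by Fefferman and Stein \cite{FS}, \cite[Ch.~III]{Ste}. The use of maximal functions with distribution function $o(1/\lambda)$ in uniqueness theorems comes from Aleksandrov \cite{Ale} and Gevorkyan \cite{Gev}. Control by an auxiliary function is in the spirit of \cite{BM}. Composing two reflections is a standard device in the theory of symmetric derivatives, and the rescaling in Section \ref{S pos} is modeled on tangent measures \cite{Mat}.

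\section{Preliminaries}

\subsection{Notation}
The spaces $\D$, $\D'$, and $\E'$ have their usual meaning. As in \cite{EV}, distributions are written $\df,\du,\dots$ and functions $f,u,\dots$. We write $\du\geq0$ when $\du$ is a positive measure. Balls $B(x,t)$ are closed, $|E|$ is the Lebesgue measure of $E$, and $M$ is the Hardy-Littlewood maximal operator. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Point values and local sizes}
Put $\phi_{x,t}(y)=t^{-d}\phi((y-x)/t)$. A distribution $\df$ has the \L ojasiewicz value $\df(x)=\gamma$ if $\pr{\df}{\phi_{x,t}}\to\gamma\int\phi$ as $t\to0^+$, for every $\phi\in\D$. A measure has values almost everywhere, equal to the density of its absolutely continuous part. We define
\[
|\df|_N(x,t)=\sup\left\{|\pr{\df}{\phi_{x,t}}|:\ \phi\in\D,\ \supp\phi\subset B(0,1),\ \|\phi\|_{C^N}\leq1\right\},
\]
and we let $|\df|^e_N(x,t)$ be the same supremum over even $\phi$. Both quantities decrease with $N$ and are lower semicontinuous in $x$. Clearly
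\begin{equation}\label{nest}
|\df|_N(y,s)\leq(t/s)^{N+d}\,|\df|_N(x,t)\qquad\text{if }B(y,s)\subset B(x,t).
\end{equation}
If $\df\in\E'$ and $N$ is large, then for all $x$ and $t$
\begin{equation}\label{order}
|\df|_N(x,t)\leq Ct^{-d}(1+t^{-N}).
\end{equation}
Let $m$ be positive and continuous. If $\pr{\df}{\phi_{x,t}}=O(m(t))$ as $t\to0^+$ for each $\phi$, then $|\df|_N(x,t)=O(m(t))$ for some $N$, by the Banach-Steinhaus theorem. The same holds with $o$ in place of $O$, by the Arzel\`a-Ascoli theorem.

\begin{lemma}\label{L mol}
Let $\df\in\E'$ and $\kappa\in\{0,1\}$. Suppose that $\psi$ is smooth and
\begin{equation}\label{mol}
|\partial^\alpha\psi(y)|\leq t^\kappa\,(t+|y-x|)^{-d-|\alpha|-\kappa},\qquad|\alpha|\leq N.
\end{equation}
Then $|\pr{\df}{\psi}|\leq C\sum_{k\geq0}2^{-k\kappa}|\df|_N(x,2^kt)$. If $\psi$ is even about $x$, one may replace $|\df|_N$ by $|\df|_N^e$.
\end{lemma}

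\begin{proof}
Use a radial partition of unity adapted to $B(x,t)$ and the annuli $2^{k-2}t\leq|y-x|\leq2^kt$, $k\geq1$. The $k$th piece of $\psi$ equals $C2^{-k\kappa}\phi_{x,2^kt}$, with $\phi$ admissible in the supremum.
\end{proof}

\subsection{Weights}
For $0\leq h\in L^1(\R^d)$ put
\[
W_h(x,t)=1+\int P_t(x-y)h(y)\dd y,\qquad P_t(z)=t^{1/2}(t+|z|)^{-d-1/2}.
\]
Comparison of the kernels shows that, for $t\leq s$ and $|x-y|\leq Rt$,
\begin{equation}\label{W}
\begin{gathered}
(t/s)^d\,W_h(x,t)\leq W_h(x,s)\leq(s/t)^{1/2}\,W_h(x,t),\\
W_h(y,t)\leq C_RW_h(x,t).
\end{gathered}
\end{equation}
Moreover
\begin{equation}\label{WM}
c\,t^{-d}\int_{B(x,t)}h\leq W_h(x,t)\leq C(1+Mh(y)),\qquad y\in B(x,t),
\end{equation}
and $W_h(x,t)=o(t^{-d})$ as $t\to0^+$, by dominated convergence.

\subsection{Operators of order zero}
Let $\Psi^0$ be the class of pseudodifferential operators on $\R^d$ whose symbols satisfy $|\partial_x^\beta\partial_\xi^\alpha p(x,\xi)|\leq C_{\alpha\beta}(1+|\xi|)^{-|\alpha|}$. We use the following standard facts \cite[Ch.~VI]{Ste}. The class $\Psi^0$ is an algebra, closed under transposition. Its members are bounded on $L^2$, and $T\df$ is smooth wherever $\df$ is. Their kernels satisfy $|\partial_y^\alpha\partial_z^\beta k(y,z)|\leq C|y-z|^{-d-|\alpha|-|\beta|}$. Those with compactly supported kernels are preserved by changes of variables.

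Let $T\in\Psi^0$, $\supp\phi\subset B(0,R)$, and $0<t\leq1$. Then
\begin{equation}\label{bump}
|\partial^\alpha T\phi_{x,t}(y)|\leq C_R\|\phi\|_{C^{|\alpha|+d+1}}\;t^\kappa\,(t+|y-x|)^{-d-|\alpha|-\kappa}
\end{equation}
with $\kappa=0$, and also with $\kappa=1$ if $\int\phi=0$. For $|y-x|>2Rt$ this follows from the kernel bounds. For the other $y$ one bounds the left side by $C\int(1+|\xi|)^{|\alpha|}|\widehat\phi(t\xi)|\dd\xi$. The constant depends on finitely many of the $C_{\alpha\beta}$. Together with Lemma \ref{L mol}, this gives for $\df\in\E'$
\begin{equation}\label{Tsize}
|T\df|_{N+d+1}(x,t)\leq C\sum_{k\geq0}|\df|_N(x,2^kt),\qquad0<t\leq1.
\end{equation}
Thus $T$ preserves the bounds $O(t^{-d})$ and $o(t^{-d})$ at a point.

\section{Dominated distributions}\label{S dom}

For a nonempty compact set $K$ and $\df\in\D'(\R^d)$, put
\[
\mathcal M_{K,N}\df(y)=\sup\left\{|\df|_N(x,t):\ x\in K,\ |x-y|<t\leq1\right\},
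\]
with $\sup\emptyset=0$. This function is lower semicontinuous and has bounded support.

\begin{definition}
The distribution $\df$ is \emph{dominated on $K$} if, for some $N$,
\begin{equation}\label{dom}
\left|\{\mathcal M_{K,N}\df>\lambda\}\right|=o(1/\lambda)\qquad\text{as }\lambda\to\infty.
\end{equation}
\end{definition}

These distributions form a vector space. For large $N$ the scales $t\geq t_0>0$ contribute a bounded amount, so domination depends only on $\df$ near $K$. Since $\lambda|\{Mh>2\lambda\}|\leq C\int_{h>\lambda}h\to0$, we see from (\ref{WM}) that $\df$ is dominated on $K$ whenever
\begin{equation}\label{full}
|\df|_N(x,t)\leq CW_h(x,t),\qquad x\in K,\quad0<t\leq t_0.
\end{equation}

Let $\df\in\E'$ be dominated on $K$. Fix $N\geq1$ for which (\ref{order}) and (\ref{dom}) hold, and put $w=\mathcal M_{K,N}\df$. Let $B^*$ be a ball containing all points within distance $2$ of $K\cup\supp\df$. For $\lambda\geq1$ define
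\[
O=\{w>\lambda\},\qquad F=K\setminus O,\qquad v=\min(\lambda,1+w)\,\chi_{B^*},
\]
\[
\rho(y)=\dist(y,K)+\dist(y,\R^d\setminus O).
\]
The function $\rho$ is $2$-Lipschitz, and its zero set is $F$. Whitney's construction gives a locally finite covering of $\R^d\setminus F$, with bounded overlap, by balls
\[
B_i=B(y_i,r_i)\subset\R^d\setminus F,\qquad r_i=\min(1,\rho(y_i))/100.
\]
It also gives a subordinate partition of unity $\varphi_i\geq0$ with $|\partial^\alpha\varphi_i|\leq Cr_i^{-|\alpha|}$ and $\int\varphi_i\geq cr_i^d$. Put
\[
\lambda_i=|\df|_N(y_i,r_i),\qquad c_i=\frac{\pr{\df}{\varphi_i}}{\int\varphi_i},\qquad\db_i=(\df-c_i)\varphi_i.
\]
Then $|c_i|\leq C\lambda_i$. Since $\db_i$ annihilates constants,
\begin{equation}\label{bi}
|\pr{\db_i}{\psi}|\leq C\lambda_ir_i^d\sum_{1\leq|\alpha|\leq N}r_i^{|\alpha|}\sup_{B_i}|\partial^\alpha\psi|.
\end{equation}
No constant in this section depends on $\lambda$.

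\begin{lemma}\label{L CZ}
We have $\lambda_i\leq Cv$ on $B_i$. The series $\db=\sum\db_i$ converges in $\E'$, and $\df-\db$ is a function $g$ with $|g|\leq Cv$ almost everywhere. At almost every $x\in F$ the value $\df(x)$ exists and equals $g(x)$.
\end{lemma}

\begin{proof}
If $\rho(y_i)\geq1/4$, then $\lambda_i\leq C$ by (\ref{order}), and $\lambda_i=0$ unless $B_i\subset B^*$. Otherwise choose $x\in K$ and $z\notin O$ with $|y_i-x|+|y_i-z|=\rho(y_i)$, and put $t=2\rho(y_i)$. The interior of $B(x,t)$ contains $z$ and $B_i$. So (\ref{nest}) gives $\lambda_i\leq C\min(w(z),w(y))$ for $y\in B_i$. This proves the first assertion, and the convergence of $\sum\db_i$ follows from (\ref{bi}).

Let $x\in F$ and $t\leq1$. Then $|\df|_N(x,t)\leq w(x)\leq\lambda$. A ball $B_i$ that meets $B(x,t)$ has $r_i\leq t/49$, because $\rho(x)=0$. Hence
\begin{equation}\label{bsize}
|\db|_N(x,t)\leq C\lambda\,t^{-d}\,|B(x,2t)\setminus F|.
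\end{equation}
Thus $|\df-\db|_N(y,t)\leq C\lambda$ for small balls $B(y,t)$ that meet $F$. The same bound holds for balls that miss $F$, since $\df-\db=\sum c_i\varphi_i$ off $F$. The mollifications of $\df-\db$ are therefore uniformly bounded, so $\df-\db$ is a bounded function $g$, and $|g|\leq Cv$ off $F$. If $x\in F$ is a density point of $F$ and a Lebesgue point of $g$, then (\ref{bsize}) gives $\df(x)=g(x)$, whence $|g(x)|\leq Cw(x)$.
\end{proof}

\begin{theorem}\label{T dom}
Let $\df\in\E'$ be dominated on $K$.
\begin{enumerate}
\item[(a)] $\df$ has a value at almost every point of $K$.
\item[(b)] $T\df$ is dominated on $K$ for every $T\in\Psi^0$.
\item[(c)] Let $V$ be open. If $\df\geq0$ on $V\setminus K$, and $\df(x)\geq0$ for almost every $x\in V\cap K$, then $\df\geq0$ on $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemma \ref{L CZ} on letting $\lambda\to\infty$.

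For (b), put $N'=N+d+1$. Let $x\in K$, $y\notin O$, and $|x-y|<t\leq1$. Then $\rho(x)\leq t$, so $r_i\leq(t+2|y_i-x|)/100$ for all $i$. We apply (\ref{bi}) with $\psi=T'\phi_{x,t}$ and use (\ref{bump}). The result is
\[
|T\db|_{N'}(x,t)\leq C\sum_i\lambda_i\Big(\frac{r_i}{t+|y_i-x|}\Big)^{d+1}\leq CJ(y),
\]
where $J(y)=\sum_i\lambda_ir_i^{d+1}(r_i+|y_i-y|)^{-d-1}$. For $0\leq\eta\in L^2$,
\[
\int J\eta\leq C\sum_i\lambda_i\int_{B_i}M\eta\leq C\int v\,M\eta,
\]
so $\|J\|_2\leq C\|v\|_2$. Also $|Tg|_{N'}(x,t)\leq CM(Tg)(y)$, and $\|M(Tg)\|_2\leq C\|v\|_2$. Chebyshev's inequality now yields
\[
\left|\{\mathcal M_{K,N'}T\df>\lambda\}\right|\leq|O|+C\lambda^{-2}\|v\|_2^2.
\]
This is $o(1/\lambda)$, because $\|v\|_2^2=\int_0^\lambda2s\,|B^*\cap\{1+w>s\}|\dd s=o(\lambda)$.

For (c), let $0\leq\psi\in\D(V)$. By Lemma \ref{L CZ},
\[
\pr{\df}{\psi}=\int_F\df(x)\psi(x)\dd x+\sum_i\pr{\df}{\varphi_i\psi}.
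\]
The integral is nonnegative, and so are the terms with $B_i\cap K=\emptyset$. If $B_i$ meets $K$, then $\dist(y_i,\R^d\setminus O)\geq99r_i$, so $B_i\subset O$. The moduli of these terms add up to at most $C_\psi\lambda|O|$, which tends to $0$.
\end{proof}

\section{Integrable distributions}\label{S int}

We now define the class of distributions that will serve as indefinite integrals.

\begin{definition}\label{D control}
Let $0\leq h\in L^1(\R^d)$. A distribution $\df$ is \emph{controlled by $h$ at $x$} if for some $N$, as $t\to0^+$,
\begin{align}
&|\df|_N(x,t)=O(W_h(x,t))&&\text{when }d\geq2,\label{c2}\\
&|\df|^e_N(x,t)=O(W_h(x,t)),\quad|\df|_N(x,t)=o(1/t)&&\text{when }d=1.\label{c1}
\end{align}
\end{definition}

When $d=1$ the estimate in (\ref{c2}) implies (\ref{c1}).

\begin{definition}\label{D int}
Let $\Omega\subset\R^d$ be open. A distribution $\du\in\D'(\Omega)$ is \emph{$\Psi$-integrable} if $\Omega$ is a countable union of sets $E$ with the following property. On some open set containing $E$,
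\begin{equation}\label{rep}
\du=\sum_{j=1}^nT_j\df_j,\qquad T_j\in\Psi^0,\quad\df_j\in\E'(\R^d),
\end{equation}
and there is an $h$ that controls every $\df_j$ at every point of $E$.
\end{definition}

The representation and the function $h$ may depend on $E$. Nothing is assumed about the $\df_j$ at other points.

\begin{proposition}\label{P stable}
The $\Psi$-integrable distributions have these properties.
\begin{enumerate}
\item[(a)] They form a $C^\infty(\Omega)$-module that contains $L^1_{\mathrm{loc}}(\Omega)$ and is closed under complex conjugation. Membership is a local property.
\item[(b)] If $\du\in\E'(\R^d)$ is $\Psi$-integrable and $T\in\Psi^0$, then so is $T\du$.
\item[(c)] They are preserved by composition with diffeomorphisms.
\item[(d)] At each $x$ they satisfy $|\du|_N(x,t)=o(t^{-d})$ for some $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For sums, intersect the two countable families of sets and add the functions $h$. A function $f\in L^1$ is controlled everywhere by $|f|$, by (\ref{WM}). The rest of (a) is clear. In (b), the difference $T\du-\sum TT_j\df_j$ is smooth where (\ref{rep}) holds, and so agrees locally with a test function. Part (d) follows from (\ref{Tsize}).

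For (c), let $\Phi$ be a diffeomorphism onto $\Omega$. After subdividing the sets $E$ and discarding smooth terms, we may assume that the $\df_j$, the function $h$, and the kernels of the $T_j$ have compact supports in $\Omega$, or in $\Omega\times\Omega$. It remains to see that control is preserved. We have $\pr{\df\circ\Phi}{\phi_{x,t}}=\pr{\df}{(\phi^t)_{\Phi(x),t}}$, where the $\phi^t$ have uniformly bounded supports and
\[
\phi^t=|\det\Phi'(x)|^{-1}\,\phi\circ\Phi'(x)^{-1}+O\left(t\|\phi\|_{C^{N+1}}\right)\quad\text{in }C^N.
\]
Also $W_h(\Phi(x),t)=O(W_{h\circ\Phi}(x,t))$. With (\ref{W}), this settles (\ref{c2}). For (\ref{c1}), the main term of $\phi^t$ is even when $\phi$ is, and the error contributes $O(t)\,o(1/t)$.
\end{proof}

The notion therefore makes sense on manifolds. On a compact manifold it is preserved by all pseudodifferential operators of order zero, since up to a smoothing operator these are finite sums of operators that belong to $\Psi^0$ in charts.

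We call a compact set $K\subset\Omega$ \emph{uniform} for $\du$ if (\ref{rep}) holds near $K$ and, for some $N$ and $h$, all $j$, all $x\in K$, and all $t>0$,
\begin{align}
&|\df_j|_N(x,t)\leq NW_h(x,t)&&\text{when }d\geq2,\label{u2}\\
&|\df_j|_N^e(x,t)\leq NW_h(x,t),\quad|\df_j|_N(x,t)\leq N/t&&\text{when }d=1.\label{u1}
\end{align}
These inequalities define closed sets, and by (\ref{order}) every point of $E$ satisfies them for some $N$. So \emph{if $\du$ is $\Psi$-integrable, then $\Omega$ is a countable union of uniform sets.}

For the rest of this section we fix a uniform set $K$, and write $W=W_h$ and $\dv=\sum T_j\df_j$. If $d\geq2$, then $\dv$ is dominated on $K$, by (\ref{full}) and Theorem \ref{T dom}(b). The next three lemmas provide a substitute when $d=1$. We use the notation
\[
\tau_s\psi(y)=\psi(y-s),\qquad\Delta_s=2-\tau_s-\tau_{-s}.
\]

\begin{lemma}\label{L two}
Let $d=1$, $a,b\in K$, $|b-a|\leq t$, and $s=2(b-a)$. If $\psi$ satisfies (\ref{mol}) with $x=a$ and $\kappa=1$, then
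\[
|\pr{\df_j}{\psi-\tau_s\psi}|\leq CW(a,t).
\]
\end{lemma}

\begin{proof}
Put $\psi^*(y)=\psi(2a-y)$. Then
\[
\psi-\tau_s\psi=(\psi+\psi^*)-(\psi^*+\tau_s\psi).
\]
The first bracket is even about $a$ and the second is even about $b$. Apply Lemma \ref{L mol} at both points, and then (\ref{u1}) and (\ref{W}).
\end{proof}

This approximate periodicity passes to $\dv$, at the cost of one more difference.

\begin{lemma}\label{L second}
Let $d=1$, $a,b\in K$, $0<\ell=|b-a|\leq1$, and $s=2(b-a)$. If $\supp\phi\subset[-R,R]$, then
\[
|\pr{\dv}{\Delta_s\phi_{a,\ell}}|\leq C_R\|\phi\|_{C^{N+2}}\,W(a,\ell).
\]
\end{lemma}

\begin{proof}
Assume $\|\phi\|_{C^{N+2}}=1$. The function $\eta=(1-\tau_{-s})\phi_{a,\ell}$ has mean zero, and $\Delta_s\phi_{a,\ell}=(1-\tau_s)\eta$. We have
\[
T_j'(1-\tau_s)\eta=(1-\tau_s)T_j'\eta+(\tau_sT_j'\tau_{-s}-T_j')\tau_s\eta.
\]
By (\ref{bump}) with $\kappa=1$ and Lemma \ref{L two}, the pairing of $\df_j$ with the first term is at most $C_RW(a,\ell)$ in modulus. If $p$ is the symbol of $T_j'$, the operator in the second term has symbol $p(y-s,\xi)-p(y,\xi)$. This is $s$ times a symbol of order zero with bounds independent of $s$. So by (\ref{bump}), Lemma \ref{L mol}, and (\ref{u1}), the second pairing is at most $C_R\,\ell\sum_k(2^k\ell)^{-1}$ in modulus. Since $W\geq1$, the lemma follows.
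\end{proof}

For $m\geq0$, let $K_m$ be the compact set of those $x\in K$ such that, for every integer $k\geq m$, some $b\in K$ satisfies $2^{-k-1}\leq|b-x|\leq2^{-k}$.

\begin{lemma}\label{L regular}
If $d=1$, then $\dv$ is dominated on each nonempty $K_m$.
\end{lemma}

\begin{proof}
By Theorem \ref{T dom}(b) it is enough to prove (\ref{full}) for $\df_j$ on $K_m$, with $N+2$ in place of $N$. By (\ref{u1}) only odd test functions need attention.

Let $x\in K_m$ and $t\leq2^{-m}$. For $k\geq0$ choose $b_k\in K$ with $2^{-k-2}t\leq|b_k-x|\leq2^{-k}t$. Put $s_k=2(b_k-x)$ and
\[
\mathcal A_k\eta(y)=\frac1{s_k}\int_{y-s_k/2}^{y+s_k/2}\eta(z)\dd z.
\]
Suppose that $\eta$ has mean zero, is supported in $B(x,2t)$, and satisfies $|\eta^{(l)}|\leq\delta t^{-1-l}$ for $l\leq N$. If $I\eta$ is its compactly supported primitive, then $\mathcal A_k\eta=s_k^{-1}(1-\tau_{s_k})\tau_{-s_k/2}I\eta$. Lemma \ref{L two} gives
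\begin{equation}\label{aver}
|\pr{\df_j}{\mathcal A_k\eta}|\leq C2^k\delta\,W(x,t).
\end{equation}

Now let $\psi=\phi_{x,t}$, where $\phi$ is odd, supported in $[-1,1]$, and $\|\phi\|_{C^{N+2}}\leq1$. Then $\psi$ satisfies the above conditions with $\delta=1$. By Taylor's formula, $\eta_k=\psi-\mathcal A_k\psi$ satisfies them with $\delta=C4^{-k}$. The $\mathcal A_k$ commute and $\mathcal A_k\psi\to\psi$ in $\D$, so
\[
\psi=\mathcal A_0\psi+\sum_{k\geq0}\left(\mathcal A_{k+1}\eta_k-\mathcal A_k\eta_{k+1}\right).
\]
Summing (\ref{aver}) we get $|\pr{\df_j}{\psi}|\leq CW(x,t)$.
\end{proof}

\begin{theorem}\label{T values}
A $\Psi$-integrable distribution has point values almost everywhere.
\end{theorem}

\begin{proof}
Multiply $\dv$ by a test function equal to $1$ near $K$, and use Theorem \ref{T dom}(a), on $K$ if $d\geq2$ and on each $K_m$ if $d=1$. Every density point of $K$ belongs to some $K_m$.
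\end{proof}

\section{Positivity}\label{S pos}

The following theorem is the basis of the integral.

\begin{theorem}\label{T main}
Let $\du$ be $\Psi$-integrable in $\Omega$, and suppose that $\du(x)\geq0$ almost everywhere. Then the function $x\mapsto\du(x)$ is locally Lebesgue integrable, and $\du$ is the regular distribution that it defines.
\end{theorem}

A category argument will reduce it to a local statement.

\begin{proposition}\label{P local}
Let $\du$ be real and as in Theorem \ref{T main}. Let $K$ be uniform for $\du$, and let $V$ be an open ball on which the corresponding representation (\ref{rep}) holds. If $\du\geq0$ on $V\setminus K$, then $\du\geq0$ on $V$.
\end{proposition}

\begin{proof}
If $d\geq2$, apply Theorem \ref{T dom}(c) to the product of $\dv$ with a test function equal to $1$ near $K\cup\overline V$.

Let $d=1$. We shall show that a second primitive of $\du$ is convex. If it is not, its concave majorant yields a singular measure $\sigma$. Rescaling will show that $K$ has no gaps, asymptotically, near $\sigma$-almost every point. At such points Lemma \ref{L regular} applies, and it is incompatible with the singularity of $\sigma$.\smallskip

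\emph{Step 1. The second primitive.} By (\ref{Tsize}) and (\ref{u1}), $|\dv|_{N+2}(x,t)\leq C/t$ for $x\in K$ and $t\leq1$. We claim that $|\du|_{N+2}(y,t)=O(1/t)$ uniformly for $y$ in compact subsets of $V$. Let $r=\dist(y,K)=|y-x|$, with $x\in K$. If $r\leq2t$, use (\ref{nest}). If $r>2t$ and $r$ is small, then $\du$ is a positive measure in the interior of $B(y,r)$, and the mass of $B(y,r/2)$ is at most $Cr|\dv|_{N+2}(x,2r)\leq C$. Where $r$ is bounded below, the claim holds because $\du$ is a Radon measure on $V\setminus K$.

Fix an even $\theta\in\D$, supported in $[-1,1]$ and positive in $(-1,1)$, with $\int\theta=1$. Then $\theta-\theta_{0,1/2}=\zeta''$, where $\zeta\in\D$ is supported in $[-1,1]$ and $\int\zeta=\frac38\int y^2\theta>0$. Let $\mathsf G$ be a real distribution with $\mathsf G''=\du$ on $V$. We have
\[
\pr{\mathsf G}{\theta_{x,t}-\theta_{x,t/2}}=t^2\pr{\du}{\zeta_{x,t}}=O(t),
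\]
locally uniformly in $x$. Hence $\mathsf G$ is a continuous function $G$, and for each $x\in V$
\begin{equation}\label{A}
A(t):=G(x)-\int G\,\theta_{x,t}=-t^2\sum_{k\geq0}4^{-k}\pr{\du}{\zeta_{x,2^{-k}t}}=O(t).
\end{equation}

\emph{Step 2. A singular measure.} Suppose that $G$ is not convex. Then it rises above its chord on some interval $[\alpha,\beta]\subset V$. Let $G^*$ be the least concave majorant of $G$ on that interval. It is not affine, and it is affine on each interval where $G^*>G$. So $\sigma=-(G^*)''$ is a nonzero positive Radon measure on $(\alpha,\beta)$, and $G^*=G$ on $\supp\sigma$.

Let $x\in\supp\sigma$, and let $\xi$ be the slope of a supporting line of $G^*$ at $x$. Fix a power of two $t_0$ with $B(x,t_0)\subset(\alpha,\beta)$. For $|y|\leq t_0$,
\[
g(y):=G(x)+\xi y-G(x+y)\geq0,
\]
and
\[
g(y)+g(-y)\geq2G^*(x)-G^*(x+y)-G^*(x-y)=\int(|y|-|z-x|)_+\dd\sigma(z).
\]
Therefore
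\begin{equation}\label{Asigma}
A(t)=\int g\,\theta_{0,t}\geq c\,t\,\sigma(B(x,t/2))>0,\qquad t\leq t_0.
\end{equation}
In particular $x\in K$, since $A(t)\leq0$ for small $t$ at points near which $G$ is convex.

If the value $\du(x)\geq0$ exists, then (\ref{A}) gives $A(t)/t^2\to-\frac43\du(x)\int\zeta\leq0$, and so $\sigma(B(x,t))=o(t)$. This happens at Lebesgue almost every point of $\supp\sigma$. Thus $\sigma$ is singular. By the differentiation theorem for Radon measures \cite[Ch.~2]{Mat}, $\sigma$-almost every $x$ satisfies
\begin{equation}\label{typical}
\int_{B(x,t)}(1+h)=o\big(\sigma(B(x,t))\big)\qquad\text{as }t\to0^+.
\end{equation}
We fix such an $x\in\supp\sigma$ during the next two steps.\smallskip

\emph{Step 3. Rescaling.} Put $D(t)=A(t)/t^2$. By (\ref{Asigma}) and (\ref{typical}), $D(t)\to\infty$ and
\[
\frac1t\int_{B(x,t)}h\leq\varepsilon(t)D(2t),\qquad2t\leq t_0,
\]
where $\varepsilon$ is bounded and $\varepsilon(t)\to0$. Call a power of two $t\leq t_0$ a \emph{record} if
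\[
D(2^kt)\leq2^{k/4}D(t)\qquad\text{whenever }k\geq0\text{ and }2^kt\leq t_0.
\]
There are arbitrarily small records, since $t^{-1/4}D(t)\to\infty$. As $t\to0$ through records,
\begin{equation}\label{Wsmall}
\begin{aligned}
W(x,t)&\leq1+C\sum_{k\geq0}\frac{2^{-k/2}}{2^kt}\int_{B(x,2^kt)}h\\
&\leq C+CD(t)\sum_{2^{k+1}t\leq t_0}2^{-k/4}\varepsilon(2^kt)=o(D(t)).
\end{aligned}
\end{equation}

Take any sequence of records $t_n\to0$, and put
\[
g_n(y)=\frac{g(t_ny)}{A(t_n)},\qquad\du_n=-g_n''=\frac{\du(x+t_n\,\cdot\,)}{D(t_n)},\qquad L_n=\frac{K-x}{t_n}.
\]
On each bounded interval and for large $n$, we have $g_n\geq0$, and $\du_n\geq0$ off $L_n$. For fixed $r=2^k\geq1$ and large $n$, $\int g_n\theta_{0,r}=A(rt_n)/A(t_n)\leq r^{9/4}$. Passing to a subsequence, we may assume that $g_n\to q$ in $\D'(\R)$, where $q\geq0$ and $\pr{q}{\theta}=1$. We may also assume that $\dist(\cdot,L_n)\to\dist(\cdot,L)$ locally uniformly, for a closed set $L\ni0$.

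Let $R\geq1$. Let $a,b\in L_n\cap[-R,R]$ with $\ell=|b-a|>0$, and let $\supp\phi\subset[-R,R]$. By (\ref{W}), $\ell\,W(x+t_na,\ell t_n)\leq C_RW(x,t_n)$. So Lemma \ref{L second} and (\ref{Wsmall}) give
\begin{equation}\label{resc}
\Big|\Big\langle\du_n,\Delta_{2(b-a)}\,\phi\Big(\frac{\cdot-a}{\ell}\Big)\Big\rangle\Big|\leq C_R\,\varepsilon_n\|\phi\|_{C^{N+2}},\qquad\varepsilon_n\to0.
\end{equation}
The bound does not depend on how small $\ell$ is. We draw two conclusions.
\begin{enumerate}
\item[(i)] $\Delta_{2(b-a)}q''=0$ for all $a,b\in L$.
\item[(ii)] $q''\leq0$ off the set of accumulation points of $L$.
\end{enumerate}
For (i), approximate distinct $a,b$ by points of $L_n$ and pass to the limit in (\ref{resc}). Assertion (ii) is clear off $L$. Let $p$ be isolated in $L$, say $B(p,2\delta)\cap L=\{p\}$, and let $\psi\geq0$ be a test function supported in $B(p,\delta)$. For large $n$ the convex hull of $L_n\cap B(p,2\delta)$ is an interval $[a_n,b_n]$, and these intervals shrink to $p$. Fix $\chi\in\D(-1/2,3/2)$ with $0\leq\chi\leq1$ and $\chi=1$ near $[0,1]$.

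If $\ell_n=b_n-a_n>0$, put $\psi_n=\psi\,\chi((\cdot-a_n)/\ell_n)$. For large $n$ the three functions $\psi-\psi_n$ and $\tau_{\pm2\ell_n}\psi_n$ are nonnegative and have supports disjoint from $L_n$. Hence, by (\ref{resc}),
\[
\pr{\du_n}{\psi}\geq\pr{\du_n}{\psi_n}\geq\tfrac12\pr{\du_n}{\Delta_{2\ell_n}\psi_n}\geq-C\varepsilon_n.
\]
If $a_n=b_n$, then $\pr{\du_n}{\psi}\geq\pr{\du_n}{\psi\,\chi((\cdot-a_n)/r)}$ for each $r>0$. The right side tends to $0$ with $r$, by Proposition \ref{P stable}(d). This proves (ii).

If $L$ has no accumulation point, then $q$ is concave and nonnegative on $\R$, hence constant. If $L$ has one, then (i) holds with arbitrarily small nonzero steps, so $q^{(4)}=0$. Being nonnegative, $q$ is then a polynomial of degree $0$ or $2$. In the latter case $q''>0$, and (ii) forces $L=\R$. Writing $q_0=q(0)\in[0,1]$, we have in all cases
\begin{equation}\label{limit}
\frac{A(rt_n)}{A(t_n)}\to q_0+(1-q_0)r^2\quad(r>0),\qquad\text{and}\quad L=\R\ \text{ if }q_0<1.
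\end{equation}

\emph{Step 4. All small scales.} Every sequence of records tending to $0$ has a subsequence that satisfies (\ref{limit}). Along it, $D(t_n/2)/D(t_n)\to1+3q_0\geq1$. So $D(t)\leq2^{1/4}D(t/2)$ for all small records $t$, and then $t/2$ is a record too. Consequently all small powers of two are records.

Put $\gamma(t)=A(t/2)/A(t)$. Along a subsequence as in (\ref{limit}),
\[
\gamma(t_n)\to\frac{1+3q_0}4,\qquad\gamma(t_n/2)\to\frac{1+15q_0}{4+12q_0}.
\]
If the first limit is at least $3/4$, then $q_0\geq2/3$, and the second is at least $11/12$. Thus, for small powers of two, $\gamma(t)\geq3/4$ implies $\gamma(t/2)\geq3/4$. It would then follow that $A(2^{-k}t)\geq(3/4)^kA(t)$ for all $k$, contrary to (\ref{A}). We conclude that
\begin{equation}\label{gamma}
\gamma(t)<3/4\qquad\text{for all small powers of two }t.
\end{equation}
Hence $q_0<1$ and $L=\R$ in every limit. It follows that $x\in K_m$ for some $m$, for otherwise some limit $L$ would miss $(1/2,1)$. Moreover (\ref{gamma}) and (\ref{A}) give $A(t)\leq4(A(t)-A(t/2))=-4t^2\pr{\du}{\zeta_{x,t}}$. By (\ref{Asigma}),
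\begin{equation}\label{sigmau}
\sigma(B(x,r))\leq Cr\,|\pr{\du}{\zeta_{x,2r}}|\qquad\text{for all small powers of two }r,
\end{equation}
where $C$ depends only on $\theta$.\smallskip

\emph{Step 5. The contradiction.} We can find $m$, a power of two $r_0\leq1/2$, and a set $E\subset K_m$ of positive outer $\sigma$-measure with the following properties. Every $x\in E$ satisfies (\ref{typical}), and satisfies (\ref{sigmau}) for all powers of two $r\leq r_0$. The balls $B(x,2r_0)$, $x\in E$, lie in a fixed compact subinterval of $(\alpha,\beta)$.

By Lemma \ref{L regular}, some $w=\mathcal M_{K_m,N'}\dv$ satisfies $\lambda|\{w>\lambda\}|\to0$. For $x\in E$ and powers of two $r\leq r_0$, (\ref{sigmau}) yields
\[
\sigma(B(x,r))\leq C_1r\,w(y),\qquad y\in B(x,r).
\]
Given $\lambda$, let $r_x$ be the largest such $r$ with $\sigma(B(x,r))>C_1\lambda r$. It exists by (\ref{typical}), and $B(x,r_x)\subset\{w>\lambda\}$. If $\lambda$ is large, then $8r_x\leq r_0$ for all $x\in E$, and so $\sigma(B(x,8r_x))\leq8C_1\lambda r_x$. Vitali's covering lemma gives
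\[
\sigma(E)\leq4C_1\lambda\,|\{w>\lambda\}|\to0.
\]
This contradiction shows that $G$ is convex, that is, $\du\geq0$ on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T main}]
We first show that $\du\geq0$. By treating $\operatorname{Re}\du$ and $\pm\operatorname{Im}\du$ separately, we may assume that $\du$ is real. Let $Z$ be the complement in $\Omega$ of the largest open set where $\du\geq0$. Suppose $Z\neq\emptyset$. By Baire's theorem there are a uniform set $K$ and an open ball $V$ with $\emptyset\neq Z\cap V\subset K$. Shrinking $V$ about a point of $Z$, we may assume that (\ref{rep}) holds on $V$. Proposition \ref{P local} then gives $\du\geq0$ on $V$, which is absurd.

Thus $\du$ is a positive measure. Let $\du_s$ be its singular part. By Proposition \ref{P stable}(a), $-\du_s$ is $\Psi$-integrable, and its values vanish almost everywhere. What we have just proved gives $-\du_s\geq0$, so $\du_s=0$.
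\end{proof}

\begin{corollary}\label{C unique}
Two $\Psi$-integrable distributions with the same values almost everywhere are equal.
\end{corollary}

\section{The integral}\label{S def}

Theorem \ref{T values} and Corollary \ref{C unique} justify the following definition.

\begin{definition}
A function $f$ on $\Omega$ is \emph{locally $\Psi$-integrable} if there is a $\Psi$-integrable distribution $\df$, necessarily unique, with $\df(x)=f(x)$ almost everywhere. We write $f\leftrightarrow\df$. If $f$ also has compact support, it is called \emph{$\Psi$-integrable}, and
\[
(\Psi)\int f(x)\dd x=\pr{\df}{1}.
\]
\end{definition}

Here $\df$ has compact support, by Corollary \ref{C unique} applied off the support of $f$. The same definition is used on $\T^d$, and on any manifold with a smooth positive density.

\begin{theorem}\label{T props}
The $\Psi$-integral is linear and has properties \textbf{2}, \textbf{3}, and \textbf{4} of the Introduction. If $f$ is $\Psi$-integrable and $\Phi$ is a diffeomorphism, then
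\[
(\Psi)\int f(\Phi(x))\,|\det\Phi'(x)|\dd x=(\Psi)\int f(x)\dd x.
\]
\end{theorem}

\begin{proof}
Taking point values commutes with sums, with multiplication by smooth functions, and with diffeomorphisms. So linearity, property \textbf{2}, and the last formula follow from Proposition \ref{P stable}. Property \textbf{3} is Theorem \ref{T main}. By Proposition \ref{P stable}(b) and Theorem \ref{T values}, $Tf$ is defined almost everywhere and $Tf\leftrightarrow T\df$. Then (\ref{riesz}) is the identity $\pr{T\df}{\psi}=\pr{\df}{T'\psi}$.
\end{proof}

By property \textbf{3}, the difference of two comparable $\Psi$-integrable functions is Lebesgue integrable. So the dominated and monotone convergence theorems and Fatou's lemma hold with $\Psi$-integrable bounds. One subtracts the lower bound, as in \cite[Section 9]{EV}. There is also an analogue of Hake's theorem.

\begin{theorem}\label{T hake}
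If $|\du|_N(x,t)=o(t^{-d})$ for some $N$, then some $h$ controls $\du$ at $x$. Consequently, a distribution on $\Omega$ that is $\Psi$-integrable off a closed countable set is $\Psi$-integrable if and only if it satisfies this condition at the points of that set.
\end{theorem}

\begin{proof}
The numbers $e_k=\sup_{t\leq2^{-k}}t^d|\du|_N(x,t)$ are finite for $k\geq k_0$ and decrease to $0$. Put $B_k=B(x,2^{-k})$ and $h=\sum_{k\geq k_0}(e_k-e_{k+1})|B_k|^{-1}\chi_{B_k}$. Then $h\in L^1$ and $\int_{B_k}h\geq e_k$. So $h$ controls $\du$ at $x$, by (\ref{W}) and (\ref{WM}). Single points may be used as sets $E$ in Definition \ref{D int}. The necessity is Proposition \ref{P stable}(d).
\end{proof}

\section{Comparison with other integrals}\label{S comp}

Lebesgue integrable functions are covered by Proposition \ref{P stable}(a). A distribution with a value at every point is controlled everywhere by $h=0$. This includes the partial derivatives of everywhere differentiable functions. The remaining integrals in property \textbf{1} supply bounds by measures, which may be singular, and we first convert these into bounds by functions. For a finite positive measure $\mu$ put
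\[
Q_\mu(x,t)=1+\int\frac{t\dd\mu(y)}{(t+|x-y|)^{d+1}}.
\]

\begin{lemma}\label{L convert}
Let $\df\in\E'$. Suppose that for every $x\in\R^d$, $\phi\in\D$, and $\varepsilon>0$,
\begin{equation}\label{meas}
|\pr{\df}{\phi_{x,t}}|\leq\varepsilon\,Q_\mu(x,t)+O(1)\qquad\text{as }t\to0^+.
\end{equation}
Then $\df$ is $\Psi$-integrable.
\end{lemma}

\begin{proof}
The sets $E=\{x:|\df|_N(x,t)\leq NQ_\mu(x,t)\text{ for }t\leq1\}$, $N\in\mathbb N$, cover $\R^d$. Fix one of them, and for $x\in E$ put $e(x,t)=|\df|_{N+1}(x,t)/Q_\mu(x,t)\leq N$. Write $\mu=h_0\dd y+\mu_s$ with $\mu_s$ singular.

For $\mu_s$-almost every $y$ we have $Q_\mu(y,t)\to\infty$, and so $\df(y+t\,\cdot)/Q_\mu(y,t)\to0$ in $\D'$ by (\ref{meas}). Suppose that $x_n\in E$, $t_n\to0$, and $|x_n-y|=O(t_n)$. Then $\df(x_n+t_n\,\cdot)/Q_\mu(x_n,t_n)\to0$ in $\D'$ as well. On test functions supported in $B(0,1)$ these distributions are uniformly bounded with respect to the $C^N$ norm. So $e(x_n,t_n)\to0$ by the Arzel\`a-Ascoli theorem. It follows that the bounded lower semicontinuous functions
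\[
\eta_k(y)=\sup\Big\{e(x,t)\Big(\frac t{t+|x-y|}\Big)^{1/2}:\ x\in E,\ t\leq2^{-k}\Big\}
\]
decrease to $0$ at $\mu_s$-almost every point. Define
\[
h_1(z)=\sum_{k\geq0}\frac1{|B(z,2^{-k})|}\int_{B(z,2^{-k})}(\eta_k-\eta_{k+1})\dd\mu_s.
\]
Then $\int h_1\leq N\mu_s(\R^d)$. For $x\in E$ and $2^{-k-1}<t\leq2^{-k}$, the terms of index at least $k$ give
\[
W_{h_1}(x,t)\geq c\int\eta_k(y)P_t(x-y)\dd\mu_s(y)\geq c\,e(x,t)\big(Q_{\mu_s}(x,t)-1\big).
\]
The rest of $Q_\mu$ is at most $W_{h_0}$. Hence $|\df|_{N+1}\leq CW_{h_0+h_1}$ on $E$ for $t\leq1$.
\end{proof}

We recall what is needed from \cite{EV} (Section 4, Lemma 5.1, Theorem 5.3, and Proposition 7.8 there). Let $f$ be distributionally integrable over $[a,b]$. Its associated distribution $\df\in\E'(\R)$ has the value $f(x)$ at almost every $x\in[a,b]$, and $\pr{\df}{1}$ is the distributional integral of $f$. At every point, $\pr{\df}{\phi_{x,t}}=o(1/t)$ for each $\phi\in\D$. For each $n$ the major and minor pairs give distributions $\dv_n\leq\df\leq\du_n$ such that the measure $\mu_n=\du_n-\dv_n$ has mass at most $4^{-n}$. They satisfy
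\begin{equation}\label{pairs}
\liminf_{t\to0^+}\pr{\du_n}{\phi_{x,t}}>-\infty,\qquad\limsup_{t\to0^+}\pr{\dv_n}{\phi_{x,t}}<\infty
\end{equation}
for all $x$ outside a countable set $Z$, and all $\phi\geq0$ in $\D$ with $y\phi'(y)\leq0$.

\begin{theorem}\label{T EV}
A distributionally integrable function on $[a,b]$, extended by zero, is $\Psi$-integrable, with the same associated distribution and the same integral.
\end{theorem}

\begin{proof}
Let $\mu$ be the sum of $\sum2^n\mu_n$ and a finite measure with an atom at each point of $Z$. We check (\ref{meas}). For $x\in Z$ it holds because $Q_\mu(x,t)\geq c/t$.

Let $x\notin Z$. For $\phi$ as in (\ref{pairs}) we have $|\pr{\df}{\phi_{x,t}}|\leq\pr{\mu_n}{\phi_{x,t}}+O(1)$ for each $n$, which gives (\ref{meas}). Every real $\phi\in\D$ with $\phi'(0)=0$ is a difference of two such functions. To see this, add to it a large multiple of one that equals a constant minus $y^2$ on $\supp\phi$. Finally, for arbitrary $\phi$, the function $\psi=\phi-\frac14\phi_{0,1/2}$ has $\psi'(0)=0$, and the bound $o(1/t)$ gives
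\[
\pr{\df}{\phi_{x,t}}=\sum_{k\geq0}4^{-k}\pr{\df}{\psi_{x,2^{-k}t}}.
\]
Since $Q_\mu(x,2^{-k}t)\leq2^kQ_\mu(x,t)$, (\ref{meas}) holds for $\phi$ too.
\end{proof}

The hypothesis of the next result is a packing condition of the kind used in \cite{KM,HM}.

\begin{theorem}\label{T pack}
Let $\df\in\E'$, let $f$ be a finite function on $\R^d$, and let $N\in\mathbb N$. Suppose that for every $\varepsilon>0$ there is a function $\delta>0$ such that
\[
\sum_it_i^d\,|\df-f(x_i)|_N(x_i,t_i)\leq\varepsilon
\]
for all finite disjoint families of balls $B(x_i,t_i)$ with $t_i<\delta(x_i)$. Then $\df$ is $\Psi$-integrable and $f\leftrightarrow\df$.

In particular, a Henstock-Kurzweil integrable function on a compact box of $\R^d$, extended by zero, is $\Psi$-integrable with the same integral.
\end{theorem}

\begin{proof}
We claim that there is a positive measure $\nu_\varepsilon$ of mass at most $\varepsilon$ with
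\begin{equation}\label{cover}
t^d\,|\df-f(x)|_N(x,t)\leq\nu_\varepsilon(B(x,2t)),\qquad t<\delta(x).
\end{equation}
By weak-$*$ compactness it is enough to treat finitely many balls $B_i=B(x_i,t_i)$. We use the greedy argument known in combinatorial optimization as the local ratio method. Order the balls by increasing radius, and let $\omega_i$ be the left side of (\ref{cover}) for $B_i$. Place at $x_i$ the mass
\[
m_i=\Big(\omega_i-\sum_{j<i,\ B_j\cap B_i\neq\emptyset}m_j\Big)_+.
\]
Then (\ref{cover}) holds for these balls. Now run backwards through the indices with $m_i>0$, selecting each ball that is disjoint from those already selected. Every $B_j$ with $m_j>0$ meets a selected $B_i$ with $i\geq j$. So $\sum m_j$ is at most the sum of the selected $\omega_i$, which is at most $\varepsilon$.

With $\mu=\sum2^n\nu_{4^{-n}}$ we get $|\df-f(x)|_N(x,t)=o(Q_\mu(x,t))$ at every $x$. So Lemma \ref{L convert} applies. Also $\df(x)=f(x)$ wherever $Q_\mu(x,t)$ is bounded, that is, almost everywhere.

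If $f$ is Henstock-Kurzweil integrable, take $\df=\partial_1\cdots\partial_dF$, where $F$ is its continuous indefinite integral. Let $I_x(y)$ be the oriented integral of $f-f(x)$ over the box with opposite vertices $x$ and $y$. Then $\df-f(x)=\partial_1\cdots\partial_dI_x$, so
\[
t^d\,|\df-f(x)|_d(x,t)\leq C\sup_{y\in B(x,t)}|I_x(y)|.
\]
The boxes involved lie in $B(x,t)$ and contain $x$. The hypothesis thus follows from the Saks-Henstock lemma \cite{Lee}.
\end{proof}

This completes the proof of property \textbf{1}.

\section{Trigonometric series}\label{S trig}

Let $S$ be a series $\sum c_ne^{inx}$ whose coefficients grow at most polynomially. Let $\df$ be its sum in $\D'(\T)$, and let $\widetilde{\df}$ be the sum of the conjugate series $\widetilde S$, with coefficients $-i\operatorname{sgn}(n)c_n$. Conjugation is an operator of order zero. Partial sums are always symmetric. We recall that $S$ is Abel summable to $\df(x)$ wherever this value exists \cite{Wal}.

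If $\df$ is $\Psi$-integrable, then $S$ and $\widetilde S$ are therefore Abel summable almost everywhere. Their sums $f$ and $\widetilde f$ are $\Psi$-integrable, and each series is the Fourier series of its sum in the sense of (\ref{fourier}). By Proposition \ref{P stable}(d), a necessary condition for this is
\begin{equation}\label{small}
\pr{\df}{\phi_{x,t}}=o(1/t)\qquad\text{for every }x\text{ and every }\phi\in\D.
\end{equation}
Since $|\pr{\df}{\phi_{x,t}}|\leq C\sum|c_n|(1+|nt|)^{-2}$, condition (\ref{small}) holds if $\sum_{|n|\leq m}|c_n|=o(m)$, and in particular if $c_n\to0$.

\begin{theorem}\label{T trig}
Assume (\ref{small}). Suppose that at each $x$ outside a countable set, at least one of the series $S$ and $\widetilde S$ has bounded Ces\`aro means of some order, which may depend on $x$. Then $\df$ is $\Psi$-integrable, and (\ref{fourier}) holds for the Abel sum $f$ of $S$.

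In particular this is so when $S$ converges outside a countable set.
\end{theorem}

\begin{proof}
Suppose that the means of $S$ of integer order $k$ are bounded at $x$. Then the $k$-fold iterated sums of its partial sums satisfy $S^k_n(x)=O((n+1)^k)$. Let $\phi\in\D$ be even, and let $\nabla a_n=a_n-a_{n+1}$. Summation by parts gives
\[
\pr{\df}{\phi_{x,t}}=\sum_{n\in\mathbb Z}c_ne^{inx}\,\widehat\phi(nt)=\sum_{n\geq0}S_n^k(x)\,\nabla^{k+1}\widehat\phi(nt).
\]
This is $O(1)$, because $|\nabla^{k+1}\widehat\phi(nt)|\leq Ct^{k+1}(1+nt)^{-k-2}$. So $\df$ is controlled at $x$ by $h=0$.

By (\ref{Tsize}), $\widetilde{\df}$ also satisfies (\ref{small}). It is therefore controlled by $0$ wherever $\widetilde S$ has bounded means. At those points we use the fact that $\df-c_0$ is the conjugate of $-\widetilde{\df}$, which locally is a representation of the form (\ref{rep}). The countably many remaining points are handled by Theorem \ref{T hake}. For the last assertion, the Cantor-Lebesgue theorem gives $c_n\to0$.
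\end{proof}

Property \textbf{5} is proved. The next theorem includes the statement made in the Introduction.

\begin{theorem}\label{T classical}
Let $S=S_1+\widetilde S_2$, where each $S_i$ is the sum of the Fourier series of a distributionally integrable function and a series that converges outside a countable set. Then $S$ is Abel summable almost everywhere to a finite function $f$.

Suppose that $f\geq g$ almost everywhere, where $g$ is integrable in the Lebesgue, the Denjoy, or the distributional sense. Then $f$ is integrable in the same sense, and $S$ is its Fourier series in that sense.
\end{theorem}

\begin{proof}
The distribution $\df$ of $S$ and the distribution $\mathsf g$ associated with $g$ are $\Psi$-integrable, by Theorems \ref{T EV} and \ref{T trig} and Proposition \ref{P stable}. By Theorem \ref{T main}, $f-g\in L^1$, and $\df-\mathsf g$ is the corresponding regular distribution.
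\end{proof}

If $S_2=0$ and $S_1$ converges, the choice $g=f$ gives the theorems of Cantor, Young, and de la Vall\'ee Poussin \cite[Ch.~IX]{Zyg}. If $S_1=0$ and $S_2$ is a Fourier-Lebesgue or Fourier-Denjoy series, it gives those of Smirnov and Lukashenko.

\section{Examples}\label{S ex}

The first three examples concern the limits of the construction.

\begin{example}
The series $\sum_{n\geq2}\sin nx/\log n$ converges everywhere, and it is conjugate to a Fourier-Lebesgue series. Its sum $f$ is asymptotic to $1/(x\log(1/x))$ as $x\to0^+$ \cite[Ch.~V]{Zyg}. Thus $f$ is $\Psi$-integrable, but on a small interval $(0,\delta)$ it is positive and not Lebesgue integrable. So $f$ is not distributionally integrable, and the extension in Theorem \ref{T EV} is strict. Nor is $f\chi_{(0,\delta)}$ $\Psi$-integrable. Any extension of the Lebesgue integral with property \textbf{3} and either \textbf{4} or \textbf{5} must give up restriction to arbitrary intervals.
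\end{example}

\begin{example}
The bound $o(1/t)$ in (\ref{c1}) cannot be replaced by $O(1/t)$. The series $\sum\sin nx$ has bounded partial sums at each point and satisfies the weaker bound. Its conjugate is $\frac12-\pi\delta$. The Dirac measure would thus become integrable, and Corollary \ref{C unique} would fail.
\end{example}

\begin{example}
When $d\geq2$, one cannot replace (\ref{c2}) by a bound on even means together with $|\df|_N=o(t^{-d})$. The distribution $\mathrm{p.v.}\,1/x_1$ is odd about each of its singular points and has size $O(1/t)$ there. Cut it off far from the origin. Its first Riesz transform then differs near the origin from a nonzero multiple of $\delta(x_1)$ by a smooth function.
\end{example}

We end with two applications.

\begin{example}
Let $F$ be analytic in the unit disc, with a distributional boundary value $\df$. Suppose only that $\operatorname{Re}\df$ is $\Psi$-integrable. This is the case if $F$ is the Schwarz integral of a real distributionally integrable function, or if the real part of the Taylor series of $F$ converges everywhere on the circle. Since $\operatorname{Im}\df$ differs by a constant from the conjugate of $\operatorname{Re}\df$, the radial limit $f$ of $F$ exists almost everywhere and is $\Psi$-integrable. Cauchy's formula holds in the form
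\[
F(z)=\frac1{2\pi}\,(\Psi)\int_{\T}\frac{f(x)}{1-ze^{-ix}}\dd x,\qquad|z|<1.
\]
\end{example}

\begin{example}
Let $P$ be an elliptic differential operator of order $m$ with smooth coefficients, and suppose that $P\du$ is $\Psi$-integrable. By means of a parametrix, each $\partial^\alpha\du$ with $|\alpha|\leq m$ is locally equal to $T(\chi P\du)$ plus a smooth function, with $T\in\Psi^0$ and $\chi\in\D$. Hence all these derivatives are $\Psi$-integrable. They have point values almost everywhere and are determined by them. The corresponding statement for the Lebesgue integral is false already for the Laplacian in the plane.
\end{example}

\end{document}
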